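# A short proof that homotopy coherent centers are E₂-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymik proved that the homotopy coherent center of a simplicial category has a canonical $E_2$-multiplication, using McClure and Smith's solution of Deligne's conjecture. We give a direct proof. The little squares operad itself acts, by one formula, on the bimodule endomorphisms of the bar resolution. Two explicit homotopies identify this space with the center. No recognition principle, additivity theorem or rectification is used. We also correct and reprove Szymik's comparison with the center of the homotopy category.

## 1. Introduction

For a small simplicial or topological category $\mathbf C$, put

$$\Pi^n\mathbf C=\prod_{x_0,\dots,x_n}\operatorname{Map}\big(\mathbf C(x_1,x_0)\times\dots\times\mathbf C(x_n,x_{n-1}),\ \mathbf C(x_n,x_0)\big).$$

This is a cosimplicial space. The inner cofaces compose adjacent arguments, the outer cofaces compose the value with the first or last argument, and the codegeneracies insert identities. The *homotopy coherent center* is $\mathcal Z(\mathbf C)=\operatorname{Tot}\Pi^\bullet\mathbf C$.

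Szymik [Sz] defines the center as a homotopy limit. The simplicial totalization computes it when $\mathbf C$ is locally Kan. As usual, any other simplicial category is first replaced by a locally Kan one, such as $\operatorname{Sing}|\mathbf C|$. Corollary 4 also covers the alternative model $\operatorname{Tot}|\Pi^\bullet\mathbf C|$, with no replacement.

The main structure theorem of [Sz] is the following. It is Theorem 3.1 there, in the generality stated in that paper's introduction.

**Theorem A (Szymik).** *For every simplicial category $\mathbf C$, the center $\mathcal Z(\mathbf C)$ carries a canonical action of an $E_2$-operad. In particular, it is a homotopy commutative $A_\infty$-monoid.*

### Known proofs

There are two established routes.

1. Szymik observes that $\Pi^\bullet\mathbf C$ is an operad with multiplication and quotes McClure and Smith [MS1, MS2]. They construct a new operad acting on such totalizations. The hard step is to identify it with the little squares operad, using recognition methods of Fiedorowicz or Berger.

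2. Following Deligne's original suggestion, one can view the center as the derived endomorphisms of the unit bimodule. Kock and Toën [KT] use Dwyer–Kan localization to obtain two coherently compatible multiplications. Passing from these to an $E_2$-structure requires the additivity theorem of Dunn [Du], in the derived form of Lurie [HA, Theorem 5.1.2.2; see also §5.3]. This is the simplest route I know of in the literature, and its difficulty lies in localization and additivity. Barata and Moerdijk [BaM] have shortened the proof of strict additivity.

The short proof of Deligne's conjecture by Campos and Willwacher [CW] concerns chain complexes in characteristic zero. The double deloopings of Dwyer–Hess [DH] and Turchin [Tu] require contractibility in arities $0$ and $1$. These results do not give Theorem A.

### What is new

Write $\mathcal L_2$ for the little squares operad. It contains the little intervals operad $\mathcal L_1$ as the configurations of squares of full height.

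**Theorem B.** *Let $\mathbf T$ be any small topological category. Let $B$ be its two-sided bar construction, with augmentation $\varepsilon\colon B\to\mathbf T$, and let $\mathcal E(\mathbf T)$ be the space of bimodule maps $B\to B$.*

1. *The operad $\mathcal L_2$ acts on $\mathcal E(\mathbf T)$, by formula (5) below.*
2. *The map $\varepsilon_*\colon\mathcal E(\mathbf T)\to\mathcal Z(\mathbf T)$ is a homotopy equivalence. It is a map of $\mathcal L_1$-algebras when the target carries the cup product.*

The proof, in §§2–3, uses only point-set topology. The operad that acts is $\mathcal L_2$ itself, so the hard step of each earlier route never arises. In §4, two formal lemmas, both proved in full, turn Theorem B into Theorem A. Section 5, which is not needed for Theorem A, treats the other general theorems of [Sz].

The ingredients have precedents. The description of bar constructions by labelled points on an interval goes back to Milgram [Mi] and McCord [Mc]. Cutting the interval is the prismatic subdivision used in [MS1]. Formula (5) is the one Budney [Bu] introduced for spaces of long knots. The new observation, to my knowledge, is that *bimodule endomorphisms of $B$ behave like compactly supported self-maps of the line*, so that Budney's formula applies to them.

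## 2. Words on an interval

Topological spaces are $k$-spaces. Thus the exponential law holds, and finite products preserve quotient maps.

A *bimodule* over $\mathbf T$ is a continuous functor $M\colon\mathbf T^{\rm op}\times\mathbf T\to\mathbf{Top}$. We write the actions as $m\mapsto fmg$, and the space of bimodule maps as $\operatorname{Hom}(M,N)$. The tensor product is

$$(M\otimes N)(x,z)=\Big(\coprod_y M(y,z)\times N(x,y)\Big)\Big/\ (mf,n)\sim(m,fn).$$

For an interval $J=[a,b]$ with $a\le b$, let $B_J(x,y)$ be the space of *words*

$$(f_1,t_1)(f_2,t_2)\cdots(f_n,t_n),\qquad n\ge0,\quad a\le t_1\le\dots\le t_n\le b,$$

whose labels $f_i$ are composable arrows with composite $f_1\cdots f_n\colon x\to y$. There is one empty word for each object. We impose the following relations on subwords and use the quotient topology:

$$(f,t)(g,t)=(fg,t),\qquad (\mathrm{id},t)=\text{the empty word}.\tag{1}$$

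The rule $fwg=(f,a)\,w\,(g,b)$ makes $B_J$ a bimodule. Composing all labels gives a bimodule map $\varepsilon\colon B_J\to\mathbf T$. A nondecreasing continuous surjection $r\colon J\to K$ gives a bimodule map $r_*\colon B_J\to B_K$ by moving the letters.

The bar construction is $B=B_{[0,1]}$. We have

$$\mathcal Z(\mathbf T)=\operatorname{Hom}(B,\mathbf T).$$

Indeed, write $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$. A map from words of length $n$ to $\mathbf T$ is then a map $\Delta^n\to\Pi^n\mathbf T$. Respecting (1) is compatibility with the inner cofaces and the codegeneracies. Being a bimodule map is compatibility with the two outer cofaces.

**Lemma 1 (cutting).** *For $a\le c\le b$, concatenation is an isomorphism of bimodules*
$$B_{[a,c]}\otimes B_{[c,b]}\longrightarrow B_{[a,b]}.$$

*Proof.* The inverse cuts a word after its $p$-th letter, where $t_p\le c\le t_{p+1}$. Here $t_0=a$ and $t_{n+1}=b$. Two choices of $p$ differ by moving letters at $c$ across the cut, which is the relation defining $\otimes$. The cut respects (1), since we can choose it not to separate two letters at the same position. For each $n$, it is continuous on each of the finitely many closed sets $\{t_p\le c\le t_{p+1}\}$, so it is continuous. ∎

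Let $\mathcal E=\mathcal E(\mathbf T)=\operatorname{Hom}(B,B)$, a topological monoid under composition. Let $J=[a,b]\subseteq[0,1]$ with $a<b$, and let $j\colon[0,1]\to J$ be the increasing affine bijection. For $\Phi\in\mathcal E$, define $\Phi_J\in\mathcal E$ to be

$$\mathrm{id}\otimes j_*\Phi j_*^{-1}\otimes\mathrm{id}\quad\text{on}\quad B\cong B_{[0,a]}\otimes B_J\otimes B_{[b,1]}.$$

Explicitly,
$$\Phi_J(u\cdot j_*v\cdot w)=u\cdot j_*\Phi(v)\cdot w.$$
So $\Phi_J$ applies $\Phi$ to the part of a word lying in $J$ and leaves the rest alone.

**Lemma 2.** *The map $(J,\Phi)\mapsto\Phi_J$ is continuous, and*

$$(\Phi\Psi)_J=\Phi_J\Psi_J,\qquad \mathrm{id}_J=\mathrm{id},\qquad\Phi_{[0,1]}=\Phi,\tag{2}$$

$$(\Phi_K)_J=\Phi_{j(K)},\tag{3}$$

$$\Phi_J\Psi_K=\Psi_K\Phi_J\quad\text{if $J$ and $K$ have disjoint interiors.}\tag{4}$$

*Proof.* Equations (2) are immediate. For (3), cut at the endpoints of $J$ and $j(K)$. Both sides apply the rescaled $\Phi$ to the middle one of the five tensor factors. For (4), cut at the endpoints of $J$ and $K$. The two maps act on different tensor factors.

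For continuity, we must show that $\Phi_J(\omega)$ is continuous in $(J,\Phi,\omega)$. Products preserve quotient maps, so we may let $\omega$ range over representing words of a fixed length $n$. The domain is then covered by the finitely many closed sets

$$t_p\le a\le t_{p+1},\qquad t_q\le b\le t_{q+1}\qquad(0\le p\le q\le n),$$

where $t_0=0$ and $t_{n+1}=1$. On each of them the words $u,v,w$ vary continuously, and hence so does $v'=\Phi(v)\in B$. Finally, $(J,u,v',w)\mapsto u\cdot j_*v'\cdot w$ is continuous, because it is continuous on words representing $v'$. ∎

## 3. Proof of Theorem B

### The action

A point $c\in\mathcal L_2(k)$ is a list of rectangles $J_i\times H_i\subseteq[0,1]^2$ with disjoint nonempty interiors. If the interiors of $J_i$ and $J_l$ meet, with $i\neq l$, then one of the two rectangles lies below the other. Call an ordering of the rectangles *admissible* if, for every such pair, the lower one comes first. Any ordering with nondecreasing bottom heights $h_i=\min H_i$ is admissible.

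For an admissible ordering $i_1,\dots,i_k$, define

$$\boxed{\ c(\Phi_1,\dots,\Phi_k)=(\Phi_{i_1})_{J_{i_1}}\circ\dots\circ(\Phi_{i_k})_{J_{i_k}}.\ }\tag{5}$$

For $k=0$ this is $\mathrm{id}_B$. We check the axioms.

* **Independence of the ordering.** If two admissible orderings disagree on a pair, the corresponding factors commute by (4). So the two products agree.
* **Continuity.** By Lemma 2, formula (5) is continuous on each of the $k!$ closed sets $h_{i_1}\le\dots\le h_{i_k}$.
* **Unit and symmetry.** The full square acts as the identity by (2). Formula (5) does not depend on how the rectangles are numbered.
* **Associativity.** Insert configurations $d_1,\dots,d_k$ into the rectangles of $c$. By (2) and (3), $c(d_1(\dots),\dots,d_k(\dots))$ is the product (5) over all the small rectangles, ordered first by an admissible ordering of $c$ and then by admissible orderings of the $d_i$. This ordering is admissible. For a pair inside one rectangle of $c$, that is clear. If small rectangles inside two different rectangles of $c$ overlap horizontally, then so do those two rectangles, in the same vertical order.

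This proves part 1.

### The equivalence

For $0\le s\le\frac12$, let $j_s\colon[0,1]\to[s,1]$ be the increasing affine bijection, and put

$$r_s(t)=\min\{t/(1-s),\,1\}.$$

Thus $r_0$ is the identity, while $r_{1/2}$ stretches $[0,\frac12]$ over $[0,1]$ and sends $[\frac12,1]$ to $1$. Using Lemma 1, define $\lambda\colon\mathcal Z(\mathbf T)\to\mathcal E$ by

$$\lambda(\varphi)\big(u\cdot (j_{1/2})_*v\big)=(r_{1/2})_*u\cdot(\varphi(v),1),\qquad u\in B_{[0,1/2]},\ v\in B.$$

For $\Phi\in\mathcal E$, the bimodule maps

$$(r_s)_*\circ\Phi_{[s,1]}$$

run from $\Phi$ at $s=0$ to $\lambda(\varepsilon\Phi)$ at $s=\frac12$. The value at $s=\frac12$ is as claimed because moving letters to a single point composes their labels.

For $\varphi\in\mathcal Z(\mathbf T)$, the bimodule maps

$$u\cdot(j_s)_*v\ \longmapsto\ \varepsilon(u)\,\varphi(v),\qquad u\in B_{[0,s]},\ v\in B,$$

run from $\varphi$ at $s=0$ to $\varepsilon\lambda(\varphi)$ at $s=\frac12$.

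The map $\lambda$ and both homotopies are continuous, by the closed cover used in Lemma 2. Hence $\lambda$ is a homotopy inverse of $\varepsilon_*$.

### The cup product

The operad $\mathcal L_1$ acts on $\mathcal Z(\mathbf T)$ as follows. Given intervals $J_1,\dots,J_k$ from left to right, the product of $\varphi_1,\dots,\varphi_k$ is

$$u_0\cdot (j_1)_*v_1\cdot u_1\cdots(j_k)_*v_k\cdot u_k\ \longmapsto\ \varepsilon(u_0)\,\varphi_1(v_1)\,\varepsilon(u_1)\cdots\varphi_k(v_k)\,\varepsilon(u_k),$$

where now $j_i$ parametrizes $J_i$. This is the $A_\infty$-structure induced by the cup pairing $\varphi(f_1,\dots,f_p)\,\psi(f_{p+1},\dots,f_{p+q})$ of [Sz, §3]. Applying $\varepsilon$ to (5) for rectangles of full height gives exactly this formula, with $\varphi_i=\varepsilon\Phi_i$. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

It remains to return to simplicial sets and to move the action along an equivalence.

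For a simplicial $\mathbf C$-bimodule $M$, define $\Pi^\bullet(\mathbf C,M)$ and its totalization $\mathcal Z(\mathbf C,M)$ by replacing the target $\mathbf C(x_n,x_0)$ with $M(x_n,x_0)$.

**Lemma 3a.** *An objectwise weak equivalence $M\to N$ of objectwise Kan bimodules induces a weak equivalence $\mathcal Z(\mathbf C,M)\to\mathcal Z(\mathbf C,N)$ of Kan complexes.*

*Proof.* Let $K=\mathbf C(x_1,x_0)\times\dots\times\mathbf C(x_n,x_{n-1})$, and let $L\subseteq K$ consist of the strings containing an identity. The components of degree less than $n$ prescribe the $n$-th component exactly on $\partial\Delta^n\times K\cup\Delta^n\times L$. So $\operatorname{Tot}_n\to\operatorname{Tot}_{n-1}$ is a base change of the product, over $x_0,\dots,x_n$, of the restrictions

$$\operatorname{Map}(\Delta^n\times K,M(x_n,x_0))\to\operatorname{Map}(\partial\Delta^n\times K\cup\Delta^n\times L,\,M(x_n,x_0)).$$

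These are fibrations of Kan complexes. Pullbacks along fibrations, and limits of towers of fibrations, preserve weak equivalences of Kan complexes. ∎

The next lemma is a form of the homotopy invariance of operad actions [BV]. The method, using the endomorphism operad of a diagram, is standard; compare [BeM].

**Lemma 3b.** *Let $X\to W\leftarrow Y$ be weak equivalences of Kan complexes, and let a simplicial operad $\mathcal O$ act on $X$. Then there is a canonical operad map $\mathcal P\to\mathcal O$, a trivial fibration in each arity, with an action of $\mathcal P$ on $Y$. The $\mathcal P$-algebras $X$ and $Y$ are weakly equivalent.*

*Proof.* Put $R=X\times_WW^{\Delta^1}\times_WY$. The projection $(p,q)\colon R\to X\times Y$ is a fibration, and $p$ and $q$ are trivial fibrations. Define

$$\mathcal P(k)=\{(o,n,m)\in\mathcal O(k)\times\operatorname{Map}(R^k,R)\times\operatorname{Map}(Y^k,Y):\ pn=op^k,\ qn=mq^k\}.$$

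This is an operad under componentwise composition. It acts on $X$, $R$ and $Y$, and $p$ and $q$ are algebra maps.

Let $U=\{(n,m):qn=mq^k\}$. Then $\mathcal P(k)\to\mathcal O(k)$ is a base change of the map
$$\pi\colon U\to\operatorname{Map}(R^k,X),\qquad (n,m)\mapsto pn.$$
It suffices to show that $\pi$ is a trivial fibration.

The map $U\to\operatorname{Map}(R^k,X)\times\operatorname{Map}(Y^k,Y)$ is a base change of the fibration $\operatorname{Map}(R^k,R)\to\operatorname{Map}(R^k,X\times Y)$. Since $\operatorname{Map}(Y^k,Y)$ is Kan, $\pi$ is a fibration.

The map $U\to\operatorname{Map}(R^k,R)$ is the base change of the weak equivalence $\operatorname{Map}(Y^k,Y)\to\operatorname{Map}(R^k,Y)$ along the fibration $q_*$. So it is a weak equivalence, and so is its composite $\pi$ with $p_*$. ∎

*Proof of Theorem A.* As explained in §1, we take $\mathbf C$ locally Kan. Realization preserves finite products, so $|\mathbf C|$ is a topological category. By adjunction, $\operatorname{Sing}\mathcal Z(|\mathbf C|)=\mathcal Z(\mathbf C,\operatorname{Sing}|\mathbf C|)$. Theorem B and Lemma 3a therefore give weak equivalences of Kan complexes

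$$\operatorname{Sing}\mathcal E(|\mathbf C|)\longrightarrow\operatorname{Sing}\mathcal Z(|\mathbf C|)\longleftarrow\mathcal Z(\mathbf C).$$

Apply Lemma 3b with $\mathcal O=\operatorname{Sing}\mathcal L_2$. It gives an $E_2$-operad $\mathcal P$ acting on $\mathcal Z(\mathbf C)$ itself, and no choices were made. The preimage of $\operatorname{Sing}\mathcal L_1$ in $\mathcal P$ is an $A_\infty$-operad, whose action is equivalent to the cup product by Theorem B. The multiplication is homotopy commutative because $\mathcal P(2)\simeq\mathcal L_2(2)$ is connected. ∎

If one wants a single operad for all $\mathbf C$, any cofibrant replacement of $\operatorname{Sing}\mathcal L_2$ will do, since it lifts through $\mathcal P\to\operatorname{Sing}\mathcal L_2$.

### Operads with multiplication

The same formulas give an $E_2$-structure in the generality of the McClure–Smith theorem quoted in [Sz]. Let $\mathcal O$ be a nonsymmetric topological operad with identity $1\in\mathcal O(1)$, and let $\mu\in\mathcal O(2)$ be associative with unit $e\in\mathcal O(0)$. The spaces $\mathcal O(n)$ form a cosimplicial space. Its cofaces send $a$ to $\mu(1,a)$, $a\circ_i\mu$ and $\mu(a,1)$, and its codegeneracies send $a$ to $a\circ_ie$.

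**Corollary 4.** *The space $\operatorname{Tot}\mathcal O$ is homotopy equivalent to an $\mathcal L_2$-algebra. In particular, this holds for $\operatorname{Tot}|\Pi^\bullet\mathbf C|$, for every simplicial category $\mathbf C$.*

*Proof.* Let $\mathbf T$ be the monoid $\coprod_n\mathcal O(n)$ with product $\mu$. The *arity* of a word is the sum of the arities of its labels. Given a word of arity $m$, we can substitute $m$ elements of $\mathcal O$ into the inputs of its labels, in order. This respects (1). Call a bimodule map $B\to B$ or $B\to\mathbf T$ *linear* if it preserves arity and commutes with substitution.

A linear map $\varphi\colon B\to\mathbf T$ is determined by the elements
$$\varphi\big((1,t_1)\cdots(1,t_n)\big)\in\mathcal O(n).$$
As in §2, the conditions on these elements are exactly those defining $\operatorname{Tot}\mathcal O$. Substitution is compatible with concatenation, with $\varepsilon$, and with moving letters. So (5), $\varepsilon_*$, $\lambda$ and both homotopies restrict to the subspaces of linear maps. For the last assertion, $\Pi^\bullet\mathbf C$ is an operad under substitution, with $\mu$ given by composition and $e$ by the identity arrows. ∎

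## 5. Complements

The paper [Sz] has three further general theorems: invariance (4.1), a spectral sequence (7.1), and an obstruction theory (7.4). The numbering is that of the arXiv version. The last two need a correction. The methods of this section are standard, and I claim novelty only for the correction. All simplicial categories here are locally Kan.

### Invariance

**Proposition 5.** *If $F\colon\mathbf C\to\mathbf D$ is a Dwyer–Kan equivalence, then $\mathcal Z(\mathbf C)\simeq\mathcal Z(\mathbf D)$.*

*Proof.* Write $B(-,-,-)$ for the simplicial two-sided bar construction. Lemma 3a gives

$$\mathcal Z(\mathbf C)\simeq\mathcal Z(\mathbf C,F^*\mathbf D)=\operatorname{Hom}(B(\mathbf D,\mathbf C,\mathbf D),\mathbf D).$$

We claim that $B(\mathbf D,\mathbf C,\mathbf D)(x,y)\to\mathbf D(x,y)$ is a weak equivalence. For $y=Fc$, replace the factor $\mathbf D(F-,Fc)$ by the equivalent $\mathbf C(-,c)$ and use the extra degeneracy. Every $y$ is homotopy equivalent to some $Fc$, so the claim follows.

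Hence $B(\mathbf D,\mathbf C,\mathbf D)\to B(\mathbf D,\mathbf D,\mathbf D)$ is a weak equivalence. Bimodules form a simplicial model category with objectwise fibrations and weak equivalences [HTT, §A.3.3]. Both bar constructions are cofibrant, since their skeleta attach free bimodules along inclusions. Mapping them into the fibrant bimodule $\mathbf D$ gives the result. ∎

### Comparison with the homotopy category

Theorem 7.1 of [Sz] asserts that the corner term $E_2^{0,0}=\pi^0\pi_0\Pi^\bullet\mathbf C$ is the whole center $\mathrm Z(\operatorname{Ho}\mathbf C)$. Theorem 7.4 asserts that an element of that center lifts to $\mathcal Z(\mathbf C)$ once obstructions in $\pi^s\pi_{s-1}\Pi^\bullet\mathbf C$, for $s\ge2$, vanish. Both assertions fail as stated.

**Example 6.** Let $G=\operatorname{Sing}O(2)$, viewed as a category with one object. Then $\mathrm Z(\operatorname{Ho}G)=\mathbb Z/2$. Conjugation by a reflection has degree $-1$ on $SO(2)$. So left and right multiplication by a reflection are not homotopic maps $G\to G$. Therefore $E_2^{0,0}$ is trivial, and the class of the reflection does not lift.

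On the other hand, $\Pi^nG=\operatorname{Map}(G^n,G)$ is a simplicial group, so its Whitehead products vanish, as Theorem 7.4 requires. Its homotopy groups vanish above degree $1$. Its fundamental group is $H^0(G^n;\mathbb Z)$, the group of functions $(\mathbb Z/2)^n\to\mathbb Z$. Writing a map $G^n\to G$ as $a(g_1,\dots,g_n)\,g_1\cdots g_n$ identifies $\pi_1\Pi^\bullet G$ with the standard cochain complex of $\mathbb Z/2$ with sign coefficients. Since $H^2(\mathbb Z/2;\mathbb Z^{\rm sign})=0$, all the proposed obstruction groups vanish.

Here is the corrected statement.

**Theorem C.** *Let $\mathbf C$ be locally Kan.*

1. *There is a fringed spectral sequence with target $\pi_{t-s}\mathcal Z(\mathbf C)$ and $E_2^{s,t}=\pi^s\pi_t\Pi^\bullet\mathbf C$ for $t\ge s\ge0$.*
2. *The term $E_2^{0,0}$ consists of those $z\in\mathrm Z(\operatorname{Ho}\mathbf C)$ for which, for all $x,y$, the self-maps $f\mapsto z_yf$ and $f\mapsto fz_x$ of $\mathbf C(x,y)$ are homotopic. Only such $z$ can lift to $\mathcal Z(\mathbf C)$.*
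3. *Suppose that in each $\Pi^n\mathbf C$ the fundamental groups act trivially on all homotopy groups. For $z\in E_2^{0,0}$ there are successive obstructions in $\pi^s\pi_{s-1}(\Pi^\bullet\mathbf C,z)$, for $s\ge2$, with homotopy groups taken in the components determined by $z$. The element $z$ lifts if and only if the successive choices can be made so that all the obstructions vanish.*

*Proof.* We follow [BK, Bo], but discard the codegeneracies, so that no normalized cochains are needed.

Put $X^\bullet=\Pi^\bullet|\mathbf C|$. Its singular complex is levelwise equivalent to $\Pi^\bullet\mathbf C$. It is also Reedy fibrant, since its matching maps are products of restrictions along the inclusions $L\subseteq K$ of Lemma 3a. We use the standard fact that, for a Reedy fibrant cosimplicial space, the map from $\operatorname{Tot}$ to the totalization formed with cofaces alone is a weak equivalence ([BK, Ch. XI], [DD]).

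Thus $\mathcal Z(\mathbf C)\simeq\lim Y_s$, where $Y_s$ is the space of families $(\varphi^n\colon\Delta^n\to X^n)_{n\le s}$ compatible with the cofaces. A point $\varphi\in Y_{s-1}$ defines a map

$$\partial\varphi\colon\partial\Delta^s\to X^s$$

whose $i$-th face is $d^i\varphi^{s-1}$. A lift of $\varphi$ to $Y_s$ is an extension of $\partial\varphi$ over $\Delta^s$. So $Y_s\to Y_{s-1}$ is a fibration, with fiber $F_s=\Omega^sX^s$ over the base point given by the composition maps.

*Part 1.* A tower of pointed fibrations has a fringed spectral sequence with $E_1^{s,t}=\pi_{t-s}F_s$ and target $\pi_{t-s}\lim Y_s$ [BK, IX.4]. Here $E_1^{s,t}=\pi_tX^s$. For $\alpha\in F_s$, the map $\partial\alpha$ has faces $d^i\alpha$ and is constant on their boundaries. The homotopy addition theorem therefore identifies $d_1$, up to sign, with $\delta=\sum(-1)^id^i$.

On the fringe, $E_2^{s,s}$ consists of the classes in $\pi_0F_s$ that lift to $Y_{s+1}$, modulo the action of $\pi_1F_{s-1}$. By the same calculation, the classes that lift are the cocycles. A loop $\beta$ acts by attaching a collar with faces $d^i\beta$, that is, by its coboundary. For $s=1$ these formulas are read multiplicatively, and for $s=0$ one gets the equalizer of $d^0$ and $d^1$ on $\pi_0X^0$.

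*Part 2.* The stated condition is the equation $d^0z=d^1z$ in
$$\pi_0X^1=\prod_{x,y}\pi_0\operatorname{Map}(\mathbf C(x,y),\mathbf C(x,y)).$$
It implies that $z$ is central in $\operatorname{Ho}\mathbf C$, and it says exactly that $z$ lifts to $Y_1$.

*Part 3.* Let $s\ge2$, and let $\varphi\in Y_{s-1}$ lie over $z$. By hypothesis, $\partial\varphi$ defines a class $c(\varphi)\in\pi_{s-1}(X^s,z)$. It vanishes exactly when $\varphi$ lifts to $Y_s$.

The cofaces of $\varphi$ also define a map from the $(s-1)$-skeleton of $\Delta^{s+1}$ to $X^{s+1}$. On the boundary of the $i$-th facet, this map represents $d^ic(\varphi)$. The alternating sum of these boundaries is zero in the homology of the skeleton, which is $(s-2)$-connected. By the Hurewicz theorem, $\delta c(\varphi)=0$. For $s=2$ this uses that the fundamental groups of $X^3$ are abelian.

Up to homotopy relative to the boundary, the other choices of $\varphi^{s-1}$ are obtained by adding an arbitrary $\alpha\in\pi_{s-1}(X^{s-1},z)$. Doing so changes $c(\varphi)$ by $\pm\delta\alpha$. Hence the cohomology class of $c(\varphi)$ vanishes exactly when $\varphi$ lifts to $Y_s$ after a change of its top component.

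Start with a lift of $z$ to $Y_1$ and repeat this step. Each component is changed at most once, so if all the classes vanish we obtain a point of $\lim Y_s$ over $z$. Conversely, such a point supplies choices for which all the classes vanish. ∎
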